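\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gh}{\widehat G}
\newcommand{\That}{\widehat T}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\that}{\widehat{\mathfrak t}}
\newcommand{\LG}{{}^LG}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
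\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}

\title[A sharp archimedean local converse theorem]{A sharp local converse theorem for Archimedean reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a generic representation of $\GL_n(\R)$ is determined by its standard gamma factor, with no twist at all, and that for $\GL_n(\C)$ exactly two twists are needed. For every quasi-split real reductive group we then compute the largest number of generic representations that can share all their gamma factors, with or without the central character. This decides for which groups the archimedean local converse theorem is true.
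\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over a local field $F$, with a fixed Whittaker datum. By a generic representation we mean an irreducible admissible representation of $G(F)$ which is generic for this datum. The local converse problem asks whether such a representation can be recovered from its gamma factors, and how few of them are needed. For $F$ non-archimedean and $G=\GL_n$, Henniart (\cite{Henniart}) proved that twists of rank less than $n$ suffice, and the bound was lowered to $[n/2]$ by Chai (\cite{Chai}) and by Jacquet and Liu (\cite{JL}). There are similar theorems for classical groups (see \cite{JS}). Matringe (\cite{Matringe}) has studied the problem for general non-archimedean groups, allowing all representations of the $L$-group.

For $F=\R$ or $\C$, Adrian and Takeda (\cite{AT}) proved that a generic representation $\pi$ of $\GL_n(F)$ is determined by the factors $\gamma(s,\pi\times\chi,\psi)$, where $\chi$ runs over all unitary characters of $F^\times$. (See \cite{AT2} for a version with $L$-factors.) Our first result is the sharp form of their theorem.

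\begin{ThmA}
A generic representation $\pi$ of $\GL_n(\R)$ is determined by the single function $\gamma(s,\pi,\psi)$. For a set $S$ of characters of $\C^\times$, the functions $\gamma(s,\pi\times\chi,\psi)$ with $\chi\in S$ determine every generic representation $\pi$ of $\GL_n(\C)$ if and only if $S$ contains two characters that differ on the unit circle.
\end{ThmA}

Our main result treats every quasi-split $G$ over $\R$; complex groups are included by restriction of scalars. We call two representations \emph{$\gamma$-equivalent} if their gamma factors agree for all representations of the $L$-group and all twists, both over $\R$ and after base change to $\C$. Finitely many of these factors already decide $\gamma$-equivalence (Proposition \ref{P:equiv}).

Let $Z$ be the center of $G$. Let $G_c$ be the product of the \emph{complex factors} of $G$, that is, of the almost $\R$-simple normal subgroups which are not absolutely almost simple, and let $J$ be the centralizer of $G_c$ in $G$. With a bar denoting Zariski closure, set
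\[
Z_\R=\overline{Z(\R)}\quad\text{and}\quad Z_*=Z\cap\overline{J(\R)},
\]
so that $Z^0\subseteq Z_\R\subseteq Z_*\subseteq Z$. If $G$ has no complex factor then $Z_*=Z$, and if $G$ is a complex group then $Z_*=Z_\R$.

\begin{ThmB}
Let $\pi$ be a generic representation of $G(\R)$. The number of generic representations $\gamma$-equivalent to $\pi$ divides $[Z_*:Z^0]$. The number of those which also have the same central character as $\pi$ divides $[Z_*:Z_\R]$. For some $\pi$ the two numbers are equal to these indices.

In particular, the generic representations of $G(\R)$ are determined by their gamma factors and central characters if and only if $Z_*=Z_\R$.
\end{ThmB}

Thus the converse theorem, with central character, holds for all complex groups. For a group without complex factors it holds exactly when every connected component of the center has a real point. It fails for $\SL_3(\R)$ (Example \ref{Ex:SL3}). For simple groups we also settle the problem for unitary representations, which is the case relevant to cusp forms.

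\begin{ThmC}
Let $G$ be absolutely almost simple. Gamma factors and central characters determine the generic representations of $G(\R)$ if and only if $G$ is none of the following:
\begin{enumerate}[(a)]
\item $\SL_n/\mu_m$ with $n/m\geq3$;
\item the split simply connected group of type $E_6$;
\item $\Spin(p,q)$ with $p,q$ odd, $|p-q|\leq2$ and $p+q\geq8$.
\end{enumerate}
In the cases (a) and (b) they still separate the unitary generic representations from one another. In the case (c) they do not even separate the tempered ones.
\end{ThmC}

We do not classify the non-simple groups for which the unitary statement holds. For classical groups and $G_2$ we show that only the standard representation of the $L$-group is needed (Theorem \ref{T:classical}).

As in \cite{AT}, all gamma factors are of Artin type, defined through the local Langlands correspondence. Our method rests on the description, due to Adams, Barbasch and Vogan (\cite{ABV}), of a Langlands parameter as a pair $(\la,y)$, with $\la$ in the dual Lie algebra and $y$ in the $L$-group. The conjugacy classes of $\la$ and $y$, taken separately, form Vogan's infinitesimal character (\cite{Vogan93}). Li has recently proved that this invariant determines the gamma factors (\cite[Corollary 8.1]{Li}), and that for $\GL_n(\R)$ its fibers are the blocks (\cite[Theorem 6.1]{Li}). We prove a determinant formula which shows that, conversely, the gamma factors determine the invariant. We then count the generic parameters with a given invariant. The count is governed by the components of the centralizer of $y^2$, and it reduces to a computation in an extended affine Weyl group.

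\quad

\begin{center}{\bf Notations}\end{center}

We take $\psi_\R(x)=e^{2\pi ix}$ and $\psi_\C(z)=\psi_\R(z+\bar z)$. Characters need not be unitary. Representations of Weil groups are finite dimensional and semisimple, and representations of $G(\R)$ are taken up to infinitesimal equivalence. An algebraic group $H$ is identified with $H(\C)$, and $H^0$ is its identity component. For $\la$ in its Lie algebra we put $e(\la)=\exp(2\pi i\la)$.

Throughout, $G$ is a quasi-split connected reductive group over $\R$, and $T\subseteq B$ are a maximal torus and a Borel subgroup over $\R$. We let $X=X^*(T)$, $Q\subseteq X$ the root lattice, $V=Q\otimes\R$, $X_{sc}\subseteq V$ the weight lattice, and $W$ the absolute Weyl group. Note that $W$ acts trivially on $X/Q=X^*(Z)$. We let $\sigma$ be the nontrivial element of $\operatorname{Gal}(\C/\R)$ and $\LG=\Gh\rtimes\{1,\sigma\}$. The dual torus $\That$ has Lie algebra $\that=X\otimes\C$, and $e:\that\to\That$ has kernel $X$. The symbol $\sim$ denotes conjugacy under the dual group.

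\section{Case of connected center}

In this section we relate gamma factors to the pairs $(\la,y)$, for arbitrary $G$. We then deduce the converse theorem when $Z$ is connected, and in particular Theorem A.

\subsection{Weil group and its representations}
We have $W_\C=\C^\times$ and $W_\R=\C^\times\cup j\C^\times$, where $j^2=-1$ and $jzj^{-1}=\bar z$. The characters of $W_\C$ are $\chi_{a,b}(z)=z^a\bar z^b$ with $a,b\in\C$ and $a-b\in\Z$. Let $\sgn$ and $\|\cdot\|$ be the characters of $W_\R$ corresponding to the sign and the absolute value of $\R^\times$. Put
\[
\varphi_{a,b}=\Ind_{W_\C}^{W_\R}\chi_{a,b}\cong\varphi_{b,a}.
\]
The irreducible representations of $W_\R$ are the $\sgn^\ep\|\cdot\|^a$ with $\ep\in\{0,1\}$, and the $\varphi_{a,b}$ with $a\neq b$.

If $\varphi$ is a representation of $W_\R$ or a Langlands parameter, we write $\varphi(z)=z^\la\bar z^\mu$ and set $y=\exp(\pi i\la)\varphi(j)$. Then $\la$ is semisimple, $\mu=\Ad(y)\la$, and
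\begin{equation}\label{E:pair}
y^2=e(\la),\qquad[\la,\Ad(y)\la]=0.
\end{equation}
Conversely, each such pair comes from a unique $\varphi$ (\cite[Chapter 5]{ABV}, \cite[Lemma 2.1]{Li}), and we write $\varphi=(\la,y)$. For example,
\[
\sgn^\ep\|\cdot\|^a=(a,(-1)^\ep e^{\pi ia}).
\]
For $\varphi_{a,b}$ we have $\la=\diag(a,b)$, while $y$ interchanges the two coordinate lines and has eigenvalues $\pm e^{\pi ia}$.

\subsection{Local factors}
Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. Gamma factors are multiplicative in direct sums, and in the normalization of \cite{Tate},
\begin{align*}
\gamma(s,\sgn^\ep\|\cdot\|^a,\psi_\R)&=i^\ep\,\frac{\Gamma_\R(1-s-a+\ep)}{\Gamma_\R(s+a+\ep)},\\
\gamma(s,\varphi_{a,b},\psi_\R)&=i^{a-b+1}\,\frac{\Gamma_\C(1-s-b)}{\Gamma_\C(s+a)}\qquad(a-b\geq0),\\
\gamma(s,\chi_{a,b},\psi_\C)&=-i\,\gamma(s,\varphi_{a,b},\psi_\R).
\end{align*}
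We set
\[
\Delta(x)=(2\pi)^{x-1}e^{\pi i(1-x)/2}\,\Gamma(1-x).
\]

\begin{Prop}\label{P:det}
Let $\varphi=(\la,y)$ be an $n$-dimensional representation of $W_\R$, and let $a_1,\dots,a_n$ be the eigenvalues of $\la$. Then
\begin{equation}\label{E:det}
\gamma(s,\varphi,\psi_\R)=\det(1-e^{\pi is}y)\prod_{k=1}^n\Delta(s+a_k).
\end{equation}
This function determines, and is determined by, the characteristic polynomials of $\la$ and $y$.
\end{Prop}
\begin{proof}
The reflection and duplication formulas give
\begin{align*}
\frac{\Gamma_\R(1-x)}{\Gamma_\R(x)}&=2(2\pi)^{x-1}\Gamma(1-x)\sin\frac{\pi x}2=(1-e^{\pi ix})\Delta(x),\\
i\,\frac{\Gamma_\R(2-x)}{\Gamma_\R(x+1)}&=2i(2\pi)^{x-1}\Gamma(1-x)\cos\frac{\pi x}2=(1+e^{\pi ix})\Delta(x).
\end{align*}
This is \eqref{E:det} for characters. Since $(1-e^{2\pi ix})\Gamma(1-x)=-2\pi ie^{\pi ix}/\Gamma(x)$, we also have
\[
(1-e^{2\pi i(s+a)})\Delta(s+a)\Delta(s+b)=i^{a-b+1}(2\pi)^{2s+a+b-1}\frac{\Gamma(1-s-b)}{\Gamma(s+a)},
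\]
which is \eqref{E:det} for $\varphi_{a,b}$. The general case follows by multiplicativity.

Let $p(s)=\det(s+\la)$. The determinant in \eqref{E:det} has period $2$, so
\[
\frac{\gamma(s,\varphi,\psi_\R)}{\gamma(s+2,\varphi,\psi_\R)}=(2\pi i)^{-2n}p(s)p(s+1).
\]
Suppose $(\la',y')$ has the same gamma factor, and put $f(s)=p(s)/\det(s+\la')$. Then $f(s)f(s+1)=1$, so $f$ has period $2$. A periodic quotient of monic polynomials equals $1$. Hence the gamma factor determines $p$, and then by \eqref{E:det} it determines $\det(1-e^{\pi is}y)$.
\end{proof}

\subsection{$\GL(1)$-twist}
From now on we fix two characters $\chi_1=\chi_{a,b}$ and $\chi_2=\chi_{c,d}$ that differ on the unit circle, which means $a-b\neq c-d$.

\begin{Lem}\label{L:complex}
Let $\tau=\bigoplus_{k=1}^n\chi_{a_k,b_k}$. The two multisets $\{a_k\}$ and $\{b_k\}$ determine $\gamma(s,\tau\otimes\chi,\psi_\C)$ for every character $\chi$. Conversely, they are determined by these factors for $\chi=\chi_1,\chi_2$.
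\end{Lem}
\begin{proof}
The first assertion follows from \eqref{E:det} applied to $\Ind(\tau\otimes\chi)$. Suppose that $\tau'=\bigoplus\chi_{a'_k,b'_k}$ has the same factors as $\tau$ for $\chi_1$ and $\chi_2$, and put
\[
f(s)=\prod_k\frac{s+a_k}{s+a_k'},\qquad g(s)=\prod_k\frac{s+b'_k}{s+b_k}.
\]
Proposition \ref{P:det}, applied to the induced representations, gives $f(s+a)=g(s+b)$ and $f(s+c)=g(s+d)$. Thus $f$ has the nonzero period $(a-b)-(c-d)$, and so $f=g=1$.
\end{proof}

\subsection{Local Langlands correspondence for $G(\R)$}
Langlands (\cite{Langlands}) partitions the irreducible admissible representations of $G(\R)$ into finite packets $\Pi_\varphi$, indexed by the $\Gh$-conjugacy classes of parameters $\varphi=(\la,y)$, where $\la\in\gh$ and $y\in\Gh\sigma$. For $E=\R$ or $\C$, an algebraic representation $r$ of $\Gh\rtimes\operatorname{Gal}(\C/E)$ and a representation $\tau$ of $W_E$, we set
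\[
\gamma_E(s,\varphi,r,\tau)=\gamma\bigl(s,(r\circ\varphi|_{W_E})\otimes\tau,\psi_E\bigr).
\]
Two parameters, or members of their packets, are \emph{$\gamma$-equivalent} if all these functions agree.

\begin{Prop}\label{P:equiv}
For parameters $\varphi=(\la,y)$ and $\varphi'=(\la',y')$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\varphi$ and $\varphi'$ are $\gamma$-equivalent.
\item Both of the following hold for all $r$:
\begin{enumerate}[(a)]
\item $\gamma_\R(s,\varphi,r,1)=\gamma_\R(s,\varphi',r,1)$;
\item $\gamma_\C(s,\varphi,r,\chi_k)=\gamma_\C(s,\varphi',r,\chi_k)$ for $k=1,2$.
\end{enumerate}
\item $\la\sim\la'$ and $y\sim y'$.
\end{enumerate}
In (2), a finite set of $r$ depending only on $G$ suffices. One may omit (b) if $G$ is split, and (a) if $G$ is a complex group.
\end{Prop}
\begin{proof}
Assume (3). Then also $\Ad(y)\la\sim\Ad(y')\la'$. For $E=\R$ and $\tau=(\la_\tau,y_\tau)$ we have
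\[
(r\circ\varphi)\otimes\tau=\bigl(dr(\la)\otimes1+1\otimes\la_\tau,\ r(y)\otimes y_\tau\bigr).
\]
So (1) follows from Proposition \ref{P:det} and Lemma \ref{L:complex}. (For untwisted factors this implication is \cite[Corollary 8.1]{Li}.) Clearly (1) implies (2).

Assume (2). Semisimple conjugacy classes in a complex reductive group, connected or not, are closed. They are therefore separated by the algebra of regular class functions, which is generated by finitely many characters. By (a) and Proposition \ref{P:det}, $\tr r(y)=\tr r(y')$. Hence $y$ and $y'$ are conjugate under $\LG=\Gh\cup\Gh y$, and so under $\Gh$. By (b) and Lemma \ref{L:complex}, $dr(\la)$ and $dr(\la')$ have the same eigenvalues. Hence $\exp(t\la)\sim\exp(t\la')$ for all $t$. Moving $\la,\la'$ into $\that$ and taking $t$ small, we get $\la\sim\la'$. This proves (3), using finitely many $r$.

If $G$ is split, each representation of $\Gh$ extends to $\LG$, and (a) already gives the eigenvalues of $dr(\la)$. If $G=\Res_{\C/\R}G_0$, then $\sigma$ interchanges the factors of $\Gh=\Gh_0\times\Gh_0$. So $y\sim(g,1)\sigma$ for some $g$, and then $e(\la)=y^2\sim(g,g)$. Hence in this case $\la\sim\la'$ implies $y\sim y'$.
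\end{proof}

\subsection{Genericity conditions}
Let $y\in\Gh\sigma$, and let $\la\in\gh$ be semisimple with $e(\la)=y^2$. We let
\[
H=Z_{\Gh}(y^2),\qquad K=Z_{\Gh}(y),
\]
with Lie algebras $\mathfrak h$ and $\mathfrak k$. Conjugation by $y$ is an automorphism $\theta$ of $H$ with $\theta^2=1$ and fixed group $K$. If $\gh_m$ is the $m$-eigenspace of $\operatorname{ad}\la$, then $\mathfrak h=\bigoplus_{m\in\Z}\gh_m$. Put
\[
\mathfrak p=\bigoplus_{m\in\Z,\ m\geq0}\gh_m,\qquad\mathfrak n=\bigoplus_{m\in\Z,\ m>0}\gh_m,
\]
and let $P_\la$ be the parabolic subgroup of $H^0$ with Lie algebra $\mathfrak p$. We have $\Ad(P_\la)\la=\la+\mathfrak n$. We use the following known criterion.

\begin{Prop}\label{P:generic}
For a parameter $\varphi=(\la,y)$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Pi_\varphi$ contains a generic representation.
\item $\mathfrak k+\mathfrak p=\mathfrak h$, that is, $(K\cap H^0)P_\la$ is open in $H^0$.
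\item $L(s,\Ad\circ\varphi)$ is holomorphic at $s=1$.
\end{enumerate}
In this case the generic member of $\Pi_\varphi$ is unique, and we call $\varphi$ generic.
\end{Prop}
\begin{proof}
Condition (2) says that the orbit of $\varphi$ in the geometric parameter space of \cite[Chapter 6]{ABV} is open. Its equivalence with (1), and the uniqueness, go back to Kostant (\cite{Kostant}) and Vogan (\cite{Vogan78}); see \cite{Arancibia} and \cite{Shelstad}. Condition (3) is that of Gross--Prasad and Rallis (see \cite[Appendix B]{GI}), and is the one used in \cite{AT}.

Let us check that (2) and (3) agree. For a nondegenerate invariant form, the orthogonal complement of $\mathfrak k+\mathfrak p$ in $\mathfrak h$ is $\{x\in\mathfrak n:\theta x=-x\}$. An irreducible summand $\tau$ of $\Ad\circ\varphi$ contributes to this space exactly when $\tau=\sgn^\ep\|\cdot\|^a$ with $a\in\Z^{>0}$ and $a+\ep$ odd, or $\tau=\varphi_{a,b}$ with $a,b\in\Z^{>0}$. These are the $\tau$ for which $L(s,\tau^\vee)$ has a pole at $s=1$, and $\Ad\circ\varphi$ is self-dual.
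\end{proof}

The next lemma is essentially a case of the bijection between parameters and orbits in \cite[Chapter 6]{ABV}. We include a proof, because the difference between $H$ and $H^0$ will matter.

\begin{Lem}\label{L:open}
Let $y\in\Gh\sigma$, and let $\la$ be semisimple with $e(\la)=y^2$. There exists $\la'\in\Ad(H^0)\la$ such that $(\la',y)$ is a generic parameter. Any two such $\la'$ are conjugate under $K$.
\end{Lem}
\begin{proof}
The group $K\cap H^0=(H^0)^\theta$ has finitely many orbits on the irreducible variety $H^0/P_\la$ (\cite{Springer}), so exactly one orbit is open. After conjugating $\la$ by $H^0$, we may assume $\mathfrak k+\mathfrak p=\mathfrak h$. The group $R=P_\la\cap\theta P_\la$ is $\theta$-stable and contains a maximal torus of $H^0$. By \cite[7.5]{Steinberg} it contains a $\theta$-stable one. Conjugate $\la$ by $P_\la$ into the Lie algebra of this torus. Then \eqref{E:pair} holds and $P_\la$ is unchanged, which proves the existence.

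Now let $\varphi=(\la,y)$ and $\varphi'=(\la',y)$ be generic, with $\la'\in\Ad(H^0)\la$. Since the open orbit is unique, we may conjugate $\la'$ by $K$ and assume $\la'\in\la+\mathfrak n$. Then $P_{\la'}=P_\la$. By \eqref{E:pair}, the elements $\la,\theta\la,\la',\theta\la'$ all lie in the Lie algebra of $R$. Hence $\la'-\la$ lies in $\mathfrak n\cap\theta\mathfrak p$, and so in the Lie algebra of the unipotent radical $U$ of $R$. It follows that $\varphi$ and $\varphi'$ take values in the algebraic group $R\cup Ry$ and agree modulo $U$.

The Zariski closures of their images are reductive. By Mostow's theorem (\cite{Mostow}), each is $U$-conjugate into a fixed Levi factor of $R\cup Ry$, on which reduction modulo $U$ is injective. Therefore $\varphi'=u\varphi u^{-1}$ for some $u\in U$. This means $u\in K$ and $\la'=\Ad(u)\la$.
\end{proof}

\subsection{Local Converse Theorem for connected center}

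\begin{Thm}\label{T:connected}
If $Z$ is connected, then $\gamma$-equivalent generic parameters are conjugate. Hence $\gamma$-equivalent generic representations are equal.
\end{Thm}
\begin{proof}
By Proposition \ref{P:equiv} we may write the parameters as $(\la,y)$ and $(\Ad(h)\la,y)$ with $h\in\Gh$. By \eqref{E:pair}, $h\in H$. As $Z$ is connected, the derived group of $\Gh$ is simply connected, so $H$ is connected (\cite[\S8]{Steinberg}). Now apply Lemma \ref{L:open} and Proposition \ref{P:generic}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $\GL_n(\R)$, Proposition \ref{P:det} shows that $\gamma(s,\pi,\psi_\R)$ determines the conjugacy classes of $\la$ and $y$. For $\GL_n(\C)$, viewed as a real group, the representation with parameter $\bigoplus\chi_{a_k,b_k}$ has $\la=(\diag(a_k),\diag(b_k))$. By Lemma \ref{L:complex} the twists by $\chi_1$ and $\chi_2$ determine the class of $\la$. This determines the class of $y$, as at the end of the proof of Proposition \ref{P:equiv}. In both cases Proposition \ref{P:equiv} and Theorem \ref{T:connected} show that $\pi$ is determined.

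Suppose that all members of $S$ agree with one character $\chi$ on the unit circle. Then their gamma factors are translates in $s$ of the one for $\chi$. So they do not separate the generic parameters $(\chi^{-1}\chi_{1,0})^{\oplus n}$ and $(\chi^{-1}\chi_{0,1})^{\oplus n}$.
\end{proof}

\section{General case}

In this section $Z$ is arbitrary, and we prove Theorem B.

\subsection{A normal form for $y$}
For $v\in\that^\sigma$ we set
\[
y_v=\exp(\pi iv)\sigma,\quad\text{so that}\quad y_v^2=e(v).
\]

\begin{Lem}\label{L:normal}
Every semisimple element of $\Gh\sigma$ is conjugate to some $y_v$. Each $w\in W^\sigma$ has a representative which conjugates $y_v$ to $y_{wv}$. The elements $y_v$ and $y_{v'}$ are $\That$-conjugate if and only if $v'-v\in(1+\sigma)X$.
\end{Lem}
\begin{proof}
A semisimple element normalizes a Borel subgroup of $\Gh$ and a maximal torus in it (\cite[7.5]{Steinberg}), so it is conjugate into $\That\sigma$. Conjugation by $e(u)\in\That$ multiplies it by $e((1-\sigma)u)$, and $\that=\that^\sigma\oplus(1-\sigma)\that$. This gives the first assertion. For the second, take the Tits representative of $w$, which is fixed by $\sigma$. Finally, $y_v$ and $y_{v'}$ are $\That$-conjugate if and only if $(v'-v)/2\in X+(1-\sigma)\that$, and $(1-\sigma)\that$ is the kernel of $1+\sigma$.
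\end{proof}

If $y=y_v$, then $\That$ is a maximal torus of $H^0$. So every semisimple $\la$ with $e(\la)=y^2$ is $H^0$-conjugate to some $\la_0\in\that$, and necessarily $\la_0\in v+X$.

\subsection{Central characters}\label{S:central}
All members of $\Pi_\varphi$ have the same central character $\omega_\varphi$, which is obtained as follows (\cite[\S10]{Borel}). Let $G_1=(G\times T)/Z$, with $Z$ embedded antidiagonally. It contains $G$, has the same derived group, and its center $Z_1$ is a torus. The dual map $\Gh_1\to\Gh$ is surjective with central kernel, and $\varphi$ lifts to a parameter $\varphi_1$ of $G_1$. The image of $\varphi_1$ modulo the derived group of $\Gh_1$ is the parameter of a character of $Z_1(\R)$. Its restriction to $Z(\R)$ is $\omega_\varphi$.

\begin{Lem}\label{L:central}
Let $\varphi=(\la,y_v)$ and $\varphi'=(\la',y_v)$ be parameters. Let $\la_0,\la_0'\in\that$ be $H^0$-conjugate to $\la,\la'$ respectively, and put $\kappa=\la_0'-\la_0\in X$. Then
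\[
\omega_{\varphi'}=\omega_\varphi\cdot\kappa|_{Z(\R)}.
\]
\end{Lem}
\begin{proof}
Let $(\la_1,y_1)$ be a lift of $\varphi$, and let $H_1$ be the centralizer of $y_1^2$ in $\Gh_1$. The map $H_1^0\to H^0$ is surjective, as one sees on Lie algebras. Extend $\kappa$ to a character $\kappa_1$ of the maximal torus $TZ_1$. Conjugate $\la_1$ by $H_1^0$ to a lift of $\la_0$, add $\kappa_1$, and conjugate by $H_1^0$ again to obtain a lift $\la_1'$ of $\la'$. Each step preserves the value of $e$, so $e(\la_1')=y_1^2$. The bracket $[\la_1',\Ad(y_1)\la_1']$ lies in the derived algebra of $\gh_1$ and vanishes in $\gh$, so it is zero. Thus $(\la_1',y_1)$ is a lift of $\varphi'$.

The two resulting parameters of $Z_1$ differ by the parameter $(\kappa_1|_{Z_1},\sigma)$. For any real torus $D$ and $\xi\in X^*(D)$, the pair $(\xi,\sigma)$ is the parameter of $\xi|_{D(\R)}$. Indeed, this is clear for the character $z\mapsto z$ of $\C^\times$, and follows in general by functoriality. The lemma follows.
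\end{proof}

\subsection{Parameters with the same gamma factors}
For $v\in\that^\sigma$ we define two subsets of $X/Q$ by
\begin{align*}
A_v&=\{wv-v+Q:\ w\in W,\ wv-v\in X\},\\
B_v&=\{wv-v+Q:\ w\in W^\sigma,\ wv-v\in(1+\sigma)X\}.
\end{align*}
The map $w\mapsto wv-v+Q$ is a homomorphism on the stabilizer of $v+X$. So these are groups, and $B_v\subseteq A_v\subseteq(X\cap V)/Q$.

\begin{Prop}\label{P:fiber}
Let $\varphi=(\la,y_v)$ be generic. The conjugacy classes of generic parameters $\gamma$-equivalent to $\varphi$ are in bijection with $A_v/B_v$. The class corresponding to $\kappa\in A_v$ has central character $\omega_\varphi\cdot\kappa|_{Z(\R)}$.
\end{Prop}
\begin{proof}
Let $\Lambda=\{\la':\la'\sim\la,\ e(\la')=y_v^2\}$. By Proposition \ref{P:equiv}, we have to count the $K$-orbits of those $\la'\in\Lambda$ for which $(\la',y_v)$ is a generic parameter. By Lemma \ref{L:open}, these correspond bijectively to the $K$-orbits on $H^0\backslash\Lambda$.

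Fix $\la_0\in\that\cap\Ad(H^0)\la$. Every $H^0$-orbit in $\Lambda$ meets
\[
\Lambda\cap\that=\{w\la_0:\ w\in W,\ wv-v\in X\}
\]
in one orbit of the Weyl group of $H^0$. That Weyl group is generated by the reflections $s_\alpha$ with $\langle v,\alpha^\vee\rangle\in\Z$, and it equals $\{w\in W:wv-v\in Q\}$ (\cite[\S3.4]{Humphreys}). Also
\[
wx-x\equiv wv-v\pmod Q\qquad\text{for all }x\in v+X.
\]
Hence two elements of $\Lambda\cap\that$ are $H^0$-conjugate if and only if they are congruent modulo $Q$. So $x\mapsto x-\la_0+Q$ induces a bijection $H^0\backslash\Lambda\to A_v$.

It remains to compute the action of $K$. The subgroup $K^0\subseteq H^0$ acts trivially. The torus $(\That^\sigma)^0$ has centralizer $\That$ in $\Gh$, because its Lie algebra contains the half sum of the positive roots of $G$. So it is a maximal torus of $K^0$, and every component of $K$ contains an element normalizing it, and hence normalizing $\That$. The image $w\in W$ of such an element commutes with $\sigma$. By Lemma \ref{L:normal}, the elements $w\in W^\sigma$ that arise are exactly those with $wv-v\in(1+\sigma)X$. Such a $w$ acts on $A_v$ as the translation by $wv-v$. Thus the $K$-orbits are the cosets of $B_v$. The last assertion is Lemma \ref{L:central}.
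\end{proof}

\subsection{Real points of the center}
For a closed subgroup $D\subseteq Z$, let $D^\perp\subseteq X/Q$ be its annihilator. Let $V_c\subseteq V$ be the span of the roots of $G_c$.

\begin{Lem}\label{L:perp}
The groups $(Z^0)^\perp$, $Z_\R^\perp$ and $Z_*^\perp$ are the images in $X/Q$ of
\[
X\cap V,\qquad(1+\sigma)X\cap V\qquad\text{and}\qquad(1+\sigma)X\cap V_c,
\]
respectively.
\end{Lem}
\begin{proof}
Let $D$ be a diagonalizable group over $\R$ with character group $M$. The annihilator of $D^0$ is the torsion subgroup $M_{\rm tor}$. We claim that the annihilator of $D(\R)$ is $M_{\rm tor}\cap(1+\sigma)M$. Indeed, $(1+\sigma)m$ equals $|m|^2$ on $D(\R)$, so it is trivial there if it has finite order. Conversely, let $\kappa$ be trivial on $D(\R)$. Then $\kappa\in M_{\rm tor}$, since $D^0(\R)$ is Zariski dense in $D^0$. Every unitary character of $M/(1+\sigma)M$ is a point of $D(\R)$, so $\kappa\in(1+\sigma)M$. This proves the claim, and the case $D=Z$ gives the first two assertions.

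Now take $D=T\cap J$, so that $M=X/(Q\cap V_c)$. The group $J$ is generated by $Z$ and the absolutely almost simple factors of $G$, and $T\cap J^0=D^0$. All Borel pairs of $J^0$ defined over $\R$ are $J^0(\R)$-conjugate, and the normalizer in $J$ of the pair $(B\cap J^0,D^0)$ is $D$. Hence $J(\R)=J^0(\R)D(\R)$, and so $Z_*=Z\cap\overline{D(\R)}$. Therefore $Z_*^\perp$ is the image of $M_{\rm tor}\cap(1+\sigma)M$ in $X/Q$, which is the third assertion.
\end{proof}

\begin{Lem}\label{L:upper}
For all $v\in\that^\sigma$ we have $A_v\cap Z_*^\perp\subseteq B_v\subseteq Z_\R^\perp$.
\end{Lem}
\begin{proof}
The second inclusion follows from Lemma \ref{L:perp}. For the first, suppose $wv-v\in\kappa+Q$ with $\kappa\in(1+\sigma)X\cap V_c$. The root system of each complex factor has two irreducible components, interchanged by $\sigma$. Choosing one of each, we write $V_c=V'\oplus\sigma V'$. Then $\kappa=(1+\sigma)\kappa'$ with $\kappa'\in V'$. Let $w'$ be the component of $w$ in the Weyl group of $V'$. We have $w'v-v=\kappa'+q$ with $q\in Q$. The element $u=w'\cdot\sigma w'\sigma$ lies in $W^\sigma$, and since $\sigma v=v$,
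\[
uv-v=(1+\sigma)(w'v-v)=\kappa+(1+\sigma)q\in(1+\sigma)X.
\]
Hence $\kappa+Q\in B_v$.
\end{proof}

\begin{Lem}\label{L:sharp}
There exists $v\in\that^\sigma$ with $A_v=(Z^0)^\perp$ and $B_v=Z_*^\perp$.
\end{Lem}
\begin{proof}
Let $v=\sum_k\rho_k/h_k$, where $\rho_k$ and $h_k$ are the half sum of the positive roots and the Coxeter number of the $k$-th irreducible component of the root system. Then $\sigma v=v$. The fundamental alcove of $W\ltimes Q$ in $V$ is the set where the functions
\[
x\mapsto\langle x,\alpha^\vee\rangle\quad(\alpha\text{ simple}),\qquad x\mapsto1-\langle x,\beta_k^\vee\rangle
\]
are positive, $\beta_k^\vee$ being the highest coroot of the $k$-th component. Its stabilizer $\Omega$ in $W\ltimes X_{sc}$ permutes the functions belonging to each component, and maps isomorphically onto $X_{sc}/Q$ (\cite[VI, \S2]{Bourbaki}). At $v$, all functions belonging to the $k$-th component take the value $1/h_k$. So $v$ lies in the alcove and is fixed by $\Omega$. Hence every class in $X_{sc}/Q$ contains some $wv-v$, and $A_v=(X\cap V)/Q=(Z^0)^\perp$.

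Suppose that $\varpi=v-wv$ equals $(1+\sigma)\xi$ with $\xi\in X$. The map $x\mapsto wx+\varpi$ fixes $v$, so it lies in $\Omega$. Hence $\varpi$, the image of $0$, is a weight in the closed alcove. Each of its components is therefore zero or a fundamental weight. Suppose that its component on an absolutely almost simple factor is the fundamental weight attached to $\alpha$. Since $\sigma\varpi=\varpi$, we have $\sigma\alpha=\alpha$, and then
\[
1=\langle\varpi,\alpha^\vee\rangle=2\langle\xi,\alpha^\vee\rangle,
\]
which is impossible. Thus $\varpi\in V_c$, and $B_v\subseteq Z_*^\perp$. Lemma \ref{L:upper} gives the opposite inclusion.
\end{proof}

\subsection{Local Converse Theorem for $G(\R)$}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{P:generic}, generic representations correspond bijectively to classes of generic parameters. By Lemma \ref{L:normal} we may assume that $\pi$ has parameter $(\la,y_v)$. By Proposition \ref{P:fiber}, the two numbers in the theorem are the orders of
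\[
A_v/B_v\qquad\text{and}\qquad(A_v\cap Z_\R^\perp)/B_v.
\]
By Lemma \ref{L:upper}, these groups are subquotients of $(Z^0)^\perp/Z_*^\perp$ and $Z_\R^\perp/Z_*^\perp$, whose orders are $[Z_*:Z^0]$ and $[Z_*:Z_\R]$. For $v$ as in Lemma \ref{L:sharp} they are the whole groups. A generic parameter with $y=y_v$ exists by Lemma \ref{L:open}, applied to $\la=v$.
\end{proof}

\begin{Ex}\label{Ex:SL3}
For $\SL_n(\R)$ the two indices are $n$ and $n/\gcd(n,2)$. For $n=3$, consider the images in $\PGL_3(\C)$ of
\begin{gather*}
\|\cdot\|^{1/3}\oplus1\oplus\|\cdot\|^{-1/3},\qquad\sgn\|\cdot\|^{1/3}\oplus1\oplus\|\cdot\|^{-1/3},\\
\|\cdot\|^{1/3}\oplus1\oplus\sgn\|\cdot\|^{-1/3}.
\end{gather*}
They have the same regular $\la$, and they are generic because $H^0=\That$. With $\zeta=e^{\pi i/3}$, their elements $y$ are $\diag(\zeta,1,\zeta^{-1})$, $\diag(\zeta^{-2},1,\zeta^{-1})$ and $\diag(\zeta,1,\zeta^2)$. These are distinct but conjugate in $\PGL_3(\C)$. So we obtain three distinct $\gamma$-equivalent generic representations of $\SL_3(\R)$, a group with trivial center.

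In particular, the geometric parameter space attached to one value of Vogan's infinitesimal character can have several open orbits. The irreducibility stated in \cite[Proposition 2.5]{Li} thus needs a hypothesis such as the connectedness of $H$, which does hold for $\GL_n$.
\end{Ex}

\section{Classical and simple groups}

In this section we first reduce the set of gamma factors needed for classical groups, and then prove Theorem C.

\subsection{Local Converse Theorem for classical groups}
Let $r$ be the standard representation, of dimension $7$ in the case of $G_2$. For $\pi\in\Pi_\varphi$ we write $\gamma(s,\pi)=\gamma_\R(s,\varphi,r,1)$. For a unitary group, $r$ is a representation of $\Gh$, and we write $\gamma(s,\pi\times\chi)=\gamma_\C(s,\varphi,r,\chi)$.

\begin{Thm}\label{T:classical}
Let $\pi$ be a generic representation of $G(\R)$.
\begin{enumerate}[(1)]
\item If $G$ is the split group $\SO_{2n+1}$ or $G_2$, then $\gamma(s,\pi)$ determines $\pi$.
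\item If $G=\Sp_{2n}$, then $\gamma(s,\pi)$ and the central character determine $\pi$. The central character cannot be omitted.
\item If $G$ is a quasi-split unitary group, then $\gamma(s,\pi\times\chi_1)$ and $\gamma(s,\pi\times\chi_2)$ determine $\pi$.
\item If $G$ is a quasi-split $\SO_{2n}$ with $n\geq2$, then $\gamma(s,\pi)$ and the central character determine the parameter of $\pi$ up to $\Or_{2n}(\C)$-conjugacy.
\end{enumerate}
\end{Thm}
\begin{proof}
In $\Sp_{2n}(\C)$, $\SO_{2n+1}(\C)$ and $G_2(\C)$, a semisimple class is determined by its characteristic polynomial in $r$. (For $G_2$, note that $\wedge^2r$ is the sum of the two fundamental representations.) Applying this to $y$ and $\exp(t\la)$, we see from Propositions \ref{P:det} and \ref{P:equiv} that $\gamma(s,\pi)$ determines the $\gamma$-equivalence class. So (1) and (2) follow from Theorem B.

In (3), Lemma \ref{L:complex} gives the class of $\la$, and hence that of $y_v^2=e(v)$. Here $X=\Z^n$ and $\sigma(x_1,\dots,x_n)=(-x_n,\dots,-x_1)$. The group $W^\sigma$ acts on $\that^\sigma$ by all signed permutations of the first $[n/2]$ coordinates. So the eigenvalues of $e(v)$ determine $v$ up to $W^\sigma$ and translation by $X^\sigma=(1+\sigma)X$. By Lemma \ref{L:normal} they determine the class of $y_v$, and Theorem \ref{T:connected} applies.

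In (4), let $\varphi=(\la,y)$ and $\varphi'$ be generic with the same invariants, where $y=y_v$. Conjugation by $\Or_{2n}(\C)$ corresponds to an automorphism of $G$, so it preserves the central character. By Proposition \ref{P:det} we may thus assume $\varphi'=(\Ad(g)\la,y)$, with $g$ in the centralizer of $y^2$ in $\Or_{2n}(\C)$. This centralizer is the product of $\Or(U_+)\times\Or(U_-)$ and some general linear groups, where $U_\pm$ is the $\pm1$-eigenspace of $y^2$. If $U_+\neq0$, then some reflection in $\Or(U_+)$ commutes with $y$. So we may assume $\det(g|_{U_+})=1$.

Suppose $\det(g|_{U_-})=-1$. Then, in the notation of Lemma \ref{L:central}, we can obtain $\la_0'$ from $\la_0$ by changing the sign of one coordinate lying in $\frac12+\Z$. This gives $\omega_{\varphi'}(-1)=-\omega_\varphi(-1)$, a contradiction. Hence $g\in H^0$, and Lemma \ref{L:open} applies.
\end{proof}

\subsection{Unitary representations}
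For a split group we regard parameters as taking values in the dual group.

\begin{Lem}\label{L:real}
Let $G$ be split, and let $\varphi=(\la,y)$ be the parameter of a unitary representation. Then $\tr r(y)\in\R$ for every algebraic representation $r$ of $\Gh$.
\end{Lem}
\begin{proof}
Write $\varphi=\varphi_t\|\cdot\|^\nu$, where the bounded parameter $\varphi_t$ and the real exponent $\nu$ are given by the Langlands data. The Hermitian dual of a Langlands quotient has the same tempered datum, the opposite parabolic subgroup and the exponent $-\nu$ (see \cite[Chapter XVI]{Knapp}). A unitary representation is its own Hermitian dual, so $\varphi$ is conjugate to $\varphi_t\|\cdot\|^{-\nu}$. Hence $r\circ\varphi$ is isomorphic to the complex conjugate of its dual. On each irreducible representation of $W_\R$ this operation replaces the exponents $a$ by $-\bar a$ and preserves $\ep$. So it replaces the eigenvalues $\pm e^{\pi ia}$ of $y$ by their complex conjugates.
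\end{proof}

\begin{Prop}\label{P:unitary}
Let $G$ be split and almost simple of type $A_{n-1}$ or $E_6$. Then two $\gamma$-equivalent unitary generic representations $\pi,\pi'$ with the same central character are equal.
\end{Prop}
\begin{proof}
Let $G_1$ be as in \S\ref{S:central}; it is split. Extend the common central character to a unitary character $\omega_1$ of $Z_1(\R)$. The subgroup $G(\R)Z_1(\R)$ has finite index in $G_1(\R)$. By induction from it, $\pi$ and $\pi'$ occur in irreducible unitary representations of $G_1(\R)$ with central character $\omega_1$. Their parameters $(\la,y)$ and $(\la',y')$ lift those of $\pi$ and $\pi'$ (\cite[\S\S10--11]{Borel}). They are generic by Proposition \ref{P:generic}, and they have the same image modulo the derived group of $\Gh_1$.

That derived group is $\SL_n(\C)$ or the simply connected $E_6(\C)$. Let $C$ be the kernel of its map to $\Gh$. By Proposition \ref{P:equiv} for $G$, we have in $\Gh_1$
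\[
\la'\sim\la\quad\text{and}\quad y'\sim ay\quad\text{for some }a\in C.
\]
Let $r$ be an irreducible representation of $\Gh_1$. Then $r(a)$ is a root of unity $\zeta$, and by Lemma \ref{L:real} both $\tr r(y)$ and $\zeta\tr r(y)$ are real. So $\zeta^2\tr r(y)=\tr r(y)$. As $r$ is arbitrary, $a^2y\sim y$, and hence $by\sim y$ for every power $b$ of $a^2$. We distinguish three cases.

If $a$ has odd order, it is a power of $a^2$, so $y'\sim y$.

If the order of $a$ is twice an odd number, there is $c\in C$ of order $2$ such that $ca$ is a power of $a^2$. Then $(\la',cy')$ is another generic lift of the parameter of $\pi'$, and $cy'\sim y$.

If the order of $a$ is divisible by $4$, we are in type $A$, and $-1\in\SL_n(\C)$ is a power of $a^2$. Write $y=zg$ with $z$ central and $g\in\SL_n(\C)$. Then $-g\sim g$, so the multisets of eigenvalues of $g$ and of $ag$ are both stable under negation. Also $(ag)^2\sim g^2$, because $\la'\sim\la$. Hence the two multisets coincide, and $y'\sim y$.

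In each case the parameters of $\pi$ and $\pi'$ have $\gamma$-equivalent generic lifts to $G_1$. These are conjugate by Theorem \ref{T:connected}, so $\pi=\pi'$.
\end{proof}

\subsection{Tempered representations of spin groups}

\begin{Prop}\label{P:spin}
Let $n\geq4$. Let $G=\Spin(n,n)$ if $n$ is odd, and $G=\Spin(n+1,n-1)$ if $n$ is even. Then $G(\R)$ has two distinct $\gamma$-equivalent tempered generic representations with the same central character.
\end{Prop}
\begin{proof}
A parameter of $G$ is a homomorphism from $W_\R$ to $\operatorname{GO}_{2n}(\C)/\C^\times=\Or_{2n}(\C)/\{\pm1\}$ which sends $j$ to the identity component exactly when $n$ is odd. On the plane with quadratic form $x_1x_2$, define representations $\delta$ and $\eta_t$ of $W_\R$, for $t\in\R$, by
\begin{gather*}
\delta(z)=\begin{pmatrix}z/|z|&0\\0&\bar z/|z|\end{pmatrix},\qquad\delta(j)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\\
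\eta_t=\diag(\|\cdot\|^{it},\ \sgn\|\cdot\|^{-it}).
\end{gather*}
They act by similitudes with multiplier $\sgn$. Consider the orthogonal sum
\[
\Phi=\delta^{\oplus(n-3)}\oplus\eta_0\oplus\eta_1\oplus\eta_1.
\]
The element $i\Phi(j)$ is orthogonal of determinant $(-1)^{n-3}$, so $\Phi$ defines a parameter $\varphi$ of $G$. Let $g\in\Or_{2n}(\C)$ interchange the two coordinates of the plane of $\eta_0$ and fix the other planes. Let $\varphi'$ be defined by $g\Phi g^{-1}$. Both parameters are bounded, hence tempered and generic. They differ by an automorphism of $G$, and $Z(\R)$ has order $2$, so $\omega_\varphi=\omega_{\varphi'}$.

Write $\Phi=(\la,y)$. As $\eta_0$ is trivial on $\C^\times$, we have $g\Phi g^{-1}=(\la,gyg^{-1})$. Let $g_1$ act as $iy$ on one copy of $\delta$ and as the identity on the other planes. Then $g_1$ is orthogonal, has determinant $-1$ and commutes with $y$. So $gg_1\in\SO_{2n}(\C)$ conjugates $y$ to $gyg^{-1}$. By Proposition \ref{P:equiv}, $\varphi$ and $\varphi'$ are $\gamma$-equivalent.

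Suppose they are $\Gh$-conjugate. Then $h\Phi h^{-1}=\chi\Phi$ for some character $\chi$ and some $h\in\Or_{2n}(\C)$ of determinant $-1$. Comparing multipliers gives $\chi^2=1$. Since $\Phi$ contains $\|\cdot\|^i$ but not $\sgn\|\cdot\|^i$, we get $\chi=1$. So $h$ preserves each isotypic subspace of $\Phi$. On $\delta\otimes\C^{n-3}$ it acts as $1\otimes A$ with $A$ orthogonal, and has determinant $(\det A)^2=1$. On the sum of the other three planes it preserves two complementary isotropic subspaces, and again has determinant $1$. This is a contradiction.
\end{proof}

\subsection{Local Converse Theorem for simple groups}

\begin{proof}[Proof of Theorem C]
Here $Z_*=Z$ is finite. By Theorem B and Lemma \ref{L:perp}, the converse theorem holds if and only if $(1+\sigma)(X/Q)=0$. This is so whenever $-\sigma\in W$. The remaining groups are the split groups of types $A_{n-1}$ ($n\geq3$), $D_n$ ($n\geq5$ odd) and $E_6$, and the non-split groups of type $D_n$ ($n\geq4$ even).

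In the split cases $X_{sc}/Q$ is cyclic of order $n$, $4$ and $3$ respectively, and the condition is $|X/Q|\leq2$. In the non-split case $X_{sc}/Q=(\Z/2\Z)^2$, with $\sigma$ interchanging the two factors. The only $\sigma$-stable subgroup not killed by $1+\sigma$ is then the whole group. This gives the list (a), (b), (c). The last two assertions are Propositions \ref{P:unitary} and \ref{P:spin}.
\end{proof}

\end{document}
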